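# A sharp tractability threshold for nonlinear Bayes updates in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine, up to a constant factor, the signal-to-noise ratio at which a high-dimensional Bayes update becomes intractable. A Gaussian vector of dimension $d$ is observed in Gaussian noise through nonlinear maps that may depend on earlier data and have total Lipschitz constant $\lambda$. If $\lambda^2\log d\le c$, a tempered Metropolis sampler draws from the posterior, with vanishing total variation error, in polynomially many steps. No log-concavity, smoothness or spatial structure is assumed, and in this range the bootstrap particle filter can require $\exp(c'd/\log d)$ particles. If $\lambda^2\log d\ge C$, there are models on which every algorithm needs $\exp(d^{1/25})$ evaluations of the maps. We also obtain a polynomial-time filter for arbitrary Lipschitz dynamics, stable or chaotic, when the state is observed accurately. The positive results rest on a Poincaré inequality for the posterior, which we prove by following the heat trace of its Langevin generator as the data are revealed.

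*AMS 2000 subject classifications:* 65C05, 62F15, 93E11, 68Q17.
*Keywords and phrases:* Bayesian filter, curse of dimensionality, query complexity, stochastic localization, tempering, weak Poincaré inequality.

## Contents

1. Introduction
2. Model setting
3. Nonlinear case

Appendix

References

## 1. Introduction

The central computation in data assimilation is the Bayes update, which turns a forecast distribution and new observations into a posterior. The bootstrap particle filter carries it out by reweighting draws from the forecast. Bengtsson, Bickel and Li [2] and Bickel, Li and Bengtsson [4] showed that the weights collapse unless the ensemble is exponentially large in an *effective dimension*. The optimal proposal has the same defect [21], and the general sample size requirement is given in [5]. These are results about importance sampling, and the linear examples in [4] can be solved exactly by the Kalman filter. They leave open whether, for nonlinear models, the difficulty lies in the method or in the problem. For tempering, the natural next method, it is conjectured in [4] that the number of intermediate steps is prohibitive.

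Known polynomial guarantees use additional structure. Examples are product form [3], spatially local and weak interactions [19], local log-concavity around a warm start [18], and bounded observation functions with data of fixed dimension [9]. General bounds for tempering take the mixing times as an input [16]. Known obstructions for posteriors concern local Markov chains [1] or rest on cryptographic assumptions [12].

In this paper we assume only a Lipschitz bound $\lambda$, in units of the prior and noise standard deviations. Under this assumption importance sampling is guaranteed to have polynomial cost only when $\lambda^2=O(\log d/d)$. We show that tempering has polynomial cost up to $\lambda^2=c/\log d$. We also show, unconditionally, that no algorithm has polynomial cost beyond $\lambda^2=C/\log d$. Both statements concern the same class of models, in which observations may be targeted using earlier data. The lower bound makes use of this freedom.

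The work closest to our positive result is that of Huang, Mohanty, Rajaraman and Wu [14], who analyze annealing through weak Poincaré inequalities [20] and verify them for spherical spin glasses; see also [13]. We follow their route from the inequality to the sampler. Our contribution is the inequality itself, for every Lipschitz observation map. We reveal the data gradually, as in Eldan's stochastic localization [8]. The time scale $1/\log d$ is familiar there from covariance bounds for log-concave measures under linear observations [15]. Those bounds use log-concavity, which nonlinear observations destroy, so we track the whole spectrum of the Langevin generator instead.

Section 2 describes the model and the sampler. Section 3 states the results and applies them to state-space models. The proofs are collected in the Appendix.

## 2. Model setting

### 2.1. *The Bayes update*

Let $X$ have the standard Gaussian law $\gamma$, and let

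$$(1)\qquad Y_t=h_t(X;\mathbf Y^{t-1})+\varepsilon_t,\qquad t=1,\dots,T.$$

Here $\mathbf Y^{t}=(Y_1,\dots,Y_t)$, the $h_t$ are measurable, and the $\varepsilon_t$ are standard Gaussian vectors, independent of each other and of $X$. We write $\pi$ for the law of $X$ given $\mathbf Y^T$. The data are always drawn from the model. Our assumptions are the following.

A1: The dimension of $X$, the dimension of each $Y_t$, and $T$ are at most $d$.

A2: For every $y$, the map $h_t(\cdot\,;y)$ is $\lambda_t$-Lipschitz for the Euclidean norms, and $\sum_t\lambda_t^2\le\lambda^2$.

We call $\lambda$ the *gain*. Since $d$ is only an upper bound, we take it to exceed a large absolute constant. The letters $c,C$ denote positive absolute constants.

General covariances can be absorbed into $h_t$. So can a non-Gaussian forecast that is produced by running Gaussian perturbations through a Lipschitz model. When $T=1$ and $h_1(x)=Hx$, the gain is the largest singular value of $H$, while the effective dimension of [4] is the sum of the squared singular values. For $H=\lambda I_d$, the bootstrap filter needs about $(1+\lambda^2)^{d/2}$ particles [5].

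### 2.2. *Monte Carlo scheme*

The sampler moves a single particle, and independent runs give an equally weighted ensemble. Let $P$ be the projection onto the centered ball of radius $d$, and put $\bar h_t(x)=h_t(Px;\mathbf Y^{t-1})$. For each $t$, simulate a Brownian bridge $Y_t(\alpha)$, $0\le\alpha\le1$, from $0$ to $Y_t$. Define $\pi_{t,\alpha}\propto e^{U}\gamma$ by

$$(2)\qquad U(x)=-\frac12\sum_{s<t}\|Y_s-\bar h_s(x)\|^2-\frac\alpha2\Big\|\frac{Y_t(\alpha)}{\alpha}-\bar h_t(x)\Big\|^2 .$$

Thus the newest likelihood is raised to the power $\alpha$ and evaluated at perturbed data. In the model with maps $\bar h_t$, we have $Y_t(\alpha)=\alpha\bar h_t(X)+B_t(\alpha)$ for a standard Brownian motion $B_t$. Hence $\pi_{t,\alpha}$ is itself a posterior, namely the law of $X$ given $\mathbf Y^{t-1}$ and $Y_t(\alpha)$.

Start from $x\sim\gamma$. For $t=1,\dots,T$ and $\alpha=1/I,2/I,\dots,1$, perform $M$ Metropolis steps. In each step propose, as in [6],

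$$x'=e^{-\tau}x+(1-e^{-2\tau})^{1/2}\xi,\qquad \xi\sim\gamma,$$

and accept with probability $\frac12\min\{1,e^{U(x')-U(x)}\}$. We take $I=d^5$, $\tau=d^{-8}$ and $M=d^{24}$. These exponents are chosen to keep the proofs short, and are not meant for practical use.

For this or any other algorithm, $\hat\pi$ denotes the law of the output given the data. We measure error by $d_{TV}(\hat\pi,\pi)=\sup_A|\hat\pi(A)-\pi(A)|$.

## 3. Nonlinear case

A Metropolis chain is slow when its target has a bottleneck. For a probability measure $\mu$ with a density, we quantify this by

$$\Delta_K(\mu)=\sup\Big\{Var_\mu(u)-K\int\|\nabla u\|^2d\mu:\ |u|\le1,\ \mathrm{Lip}(u)\le1\Big\}\in[0,1],$$

and we write $\Delta=\Delta_5$. A small value of $\Delta$ is a weak Poincaré inequality with a constant that does not depend on the dimension.

**Proposition 3.1.** *Under A1 and A2, if $\lambda^2\log d\le c$, then $E\Delta(\pi)\le e^{-c/\lambda^2}$.*

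These posteriors need not be log-concave. For example, if $h_1(x)=\lambda(|x_1|,\dots,|x_d|)$, about half of the coordinates have bimodal posteriors.

The proof follows the sum $\sum_{i\ge1}e^{-\beta r_i}$, where the $r_i$ are the nonzero eigenvalues of the Langevin generator. For the prior this sum is about $de^{-\beta}$, so it is small when $\beta$ is a large multiple of $\log d$. We show that an observation of gain $\ell$ can be offset by increasing $\beta$ by $C\beta^2\ell^2$, provided that a negligible part of the mass is discarded along the way. When $\lambda^2\log d$ is small, $\beta$ at most doubles, and a spectral gap survives.

The same argument applies to each $\pi_{t,\alpha}$, and gives the first half of our main result.

**Proposition 3.2.** *Under A1 and A2, if $\lambda^2\log d\le c$, the scheme of Section 2.2 uses at most $d^{30}$ Metropolis steps and satisfies*

$$E\,d_{TV}(\hat\pi,\pi)\le 1/d .$$

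Enlarging $d$, we get error $\epsilon$ at a cost polynomial in $d/\epsilon$ whenever $\lambda^2\log(d/\epsilon)\le c$. Only values of the $h_t$ are used. The effective dimension may be as large as $cd/\log d$.

For the second half we allow any randomized algorithm, with unlimited computing power. It sees the data, and it learns about the model through adaptive *queries*. A query $(x,y)$ returns the values of all the $h_t(\cdot\,;y)$ at $x$, together with any derivatives in $x$ that exist there.

**Proposition 3.3.** *For each large $d$ there is a finite family of models satisfying A1 and A2, with $\lambda^2\log d\le C$ and $T=O(\log\log d)$, with the following property. Every algorithm that makes at most $\exp(d^{1/25})$ queries has*

$$E\,d_{TV}(\hat\pi,\pi)\ge1-o(1)$$

*for some member of the family. The $o(1)$ term, as $d\to\infty$, does not depend on the algorithm.*

So the logarithm in Proposition 3.2 is needed. In particular, no fixed gain, however small, makes the class tractable.

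We turn to state-space models, with $X_0$ known and standard Gaussian model noise $\xi_t$. Suppose first that $X_t=G(X_{t-1})+\xi_t$ and $Y_t=f(X_t)+\varepsilon_t$, where $\mathrm{Lip}(G)<1$. The whole record is then one observation of $(\xi_1,\dots,\xi_T)$ with gain $\mathrm{Lip}(f)/(1-\mathrm{Lip}(G))$, and Proposition 3.2 applies directly. For chaotic dynamics the corresponding gain is exponential in $T$. Accurate observations can nevertheless take the place of contraction. We assume

B: $X_t=G(X_{t-1})+\xi_t$ and $Y_t=X_t+\sigma\varepsilon_t$ in $\mathbb R^q$ for $t\le T$, where $G$ is Lipschitz, $0<\sigma\le1$ and $qT\le d$.

**Proposition 3.4.** *Under B, suppose that $\sigma^2\,\mathrm{Lip}(G)^2\log d\le c$. After an explicit change of variables, the scheme of Section 2.2 samples the law of $(X_1,\dots,X_T)$ given $\mathbf Y^T$, with expected total variation error at most $1/d$, in at most $d^{30}$ Metropolis steps.*

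The horizon enters the condition only through its logarithm, and $G$ may couple all coordinates. In the same regime, the particle filter with optimal proposal needs an ensemble exponential in $q/\log d$ even for linear $G$; see [21].

To conclude, the effective dimension determines when reweighting fails, while the gain determines when all methods can fail. Read as a statement about polynomial cost for the class (1), the conjecture on tempering in [4] is false for $\lambda^2\le c/\log d$. It is true for $\lambda^2\ge C/\log d$, and there it holds for every algorithm. We have not matched the two constants. We also do not know whether Proposition 3.2 extends to a small fixed gain when the $h_t$ do not depend on earlier data.

## Appendix

We begin with six lemmas. Lemma A.3 is the main step.

The first lemma is known, and we do not prove it. It follows from the tail form of Talagrand's comparison theorem ([23], Theorems 8.5.5 and 8.6.1), together with the bound $\sqrt{2\log(2n)}$ on the expected norm when $\xi$ is standard Gaussian ([22], Theorem 4.1.1).

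**Lemma A.1.** *Let the random vector $\xi$ satisfy $Ee^{\langle v,\xi\rangle}\le50e^{s\|v\|^2}$ for all $v$. Let $D_k$ be $n\times n$ matrices with $\sum D_kD_k^T\preceq I_n$ and $\sum D_k^TD_k\preceq I_n$. Then, in operator norm, for $u\ge0$,*

$$\Pr\Big(\big\|\textstyle\sum_k\xi_kD_k\big\|^2>Cs(\log(2n)+u)\Big)\le2e^{-u}.$$

Let $\mu$ be a probability measure with a positive continuous density. Let $L_\mu$ be the operator on $L^2(\mu)$ associated with the closure of the form $\int\|\nabla u\|^2d\mu$ on $C_c^\infty$. The form domain contains the bounded Lipschitz functions and is stable under multiplication by them. We call $\mu$ *admissible* if

$$Z_\beta(\mu)=\mathrm{tr}\,e^{-\beta L_\mu}-1$$

is finite for all $\beta>0$. In dimension at most $d$, we have $Z_\beta(\gamma)\le(1-e^{-\beta})^{-d}-1$.

If $\mu$ is admissible and $U$ is bounded and Lipschitz, then $\mu'\propto e^U\mu$ is admissible by the min-max principle. Moreover $L_{\mu'}=L_\mu-\nabla U\cdot\nabla$, with the same domain.

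**Lemma A.2.** *Let $\mu$ be admissible and $H=L_\mu+W$, with $W\ge0$ bounded. Let $V=v\cdot\nabla+w$, with $v,w$ bounded and possibly complex. Then $\mathrm{tr}\,e^{-\beta(H+V)}$ is holomorphic in $(\beta,v,w)$ for $\mathrm{Re}\,\beta>0$. It is bounded for $\beta$ in a compact set and $(v,w)$ in a bounded set. Its terms of orders one and two in $V$ are*

$$-\beta\,\mathrm{tr}(Ve^{-\beta H})\quad\text{and}\quad\frac{\beta^2}2\int_0^1\mathrm{tr}\big(Ve^{-t\beta H}Ve^{-(1-t)\beta H}\big)dt .$$

*Proof.* The $n$th term of the Duhamel series is the integral of

$$(-\beta)^ne^{-t_0\beta H}Ve^{-t_1\beta H}\cdots Ve^{-t_n\beta H}$$

over the simplex $t_0+\dots+t_n=1$. On the stated sets, $\|\beta Ve^{-t\beta H/2}\|\le Kt^{-1/2}$ for some $K$ and all $t\le1$. Split each exponential in half, and apply Hölder's inequality for Schatten norms with exponents $1/t_j$. The term then has trace norm at most

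$$\frac{(K\sqrt\pi)^n}{\Gamma(1+n/2)}\,\mathrm{tr}\,e^{-(\mathrm{Re}\,\beta)H/2}.$$

So the series converges uniformly. The two formulas follow from cyclicity of the trace. $\square$

From now on $b$ exceeds a large absolute constant, and

$$\theta=e^{-b/2},\qquad R=e^{b/4},\qquad \eta=e^{-4b}.$$

**Lemma A.3.** *There is an absolute constant $C_0\ge1$ for which the following holds. Let $X\sim\mu$ with $\mu$ admissible, and let $\psi$ be a 1-Lipschitz map whose range has diameter at most $R$. Let $\mu^Y$ be the posterior given $Y=\ell\psi(X)+\varepsilon$. Suppose that $b\le\beta$ and $\beta'=\beta+C_0b^2\ell^2\le2b$. Then there is a measurable function $z$ with values in $[0,\theta]$ such that*

$$Ez(Y)\le Z_\beta(\mu)+e^{-b},$$

*and, whenever $z(y)<\theta$, some admissible $\nu$ satisfies $Z_{\beta'}(\nu)\le z(y)+e^{-b}$ and $d_{TV}(\nu,\mu^y)\le2\sqrt\theta$.*

*Proof.* In Steps 1 to 4, $\mu$ is any admissible measure and $\beta$ is any number in $[b,2b]$. Subtracting a constant from $\psi$ does not change the information in the data. We therefore assume in these steps that $\int\psi\,d\mu=0$, so that $\|\psi\|\le R$.

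*Step 1: a potential.* Let $W\ge0$ be bounded; it acts as a killing rate. Let $H=L_\mu+W$ have eigenvalues $r_0<r_1\le\cdots$ and real orthonormal eigenfunctions $e_i$. By the De Giorgi–Moser theory, $e_0$ can be taken continuous and strictly positive. Put $p_i=e^{-\beta r_i}$ and $c_i=\int e_i\,d\mu$. Define

$$(3)\qquad \mathcal C(\mu,W)=\min_f\int\Big[(1-f)^2+\frac{\|\nabla f\|^2+Wf^2}{\eta}\Big]d\mu=\sum_i\frac{c_i^2r_i}{\eta+r_i}.$$

The minimizer is $f=\sum_i\eta c_ie_i/(\eta+r_i)$. Our potential is

$$\Psi(\beta,\mu,W)=\mathrm{tr}\,e^{-\beta H}-1+3\,\mathcal C(\mu,W).$$

Since $\mathcal C\ge r_0/(\eta+r_0)\ge(1-p_0)/2$, we have $\Psi\ge\sum_{i\ge1}p_i+\mathcal C$.

Assume, through Step 4, that $\Psi<\theta$. Then

$$(4)\qquad r_0\le\eta,\qquad r_1\ge1/4,\qquad 1-c_0^2\le2\theta .$$

Let $\nu=e_0^2\mu$. For $u\in C_c^\infty$, the form of $H$ at $ue_0$ equals $\int(\|\nabla u\|^2+r_0u^2)\,d\nu$. By min-max, the eigenvalues of $L_\nu$ are at least $r_i-r_0$. Hence $\nu$ is admissible, and

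$$(5)\qquad Z_\beta(\nu)\le e^{\beta r_0}\Psi\le\Psi+e^{-2b},\qquad d_{TV}(\nu,\mu)\le(1-c_0^2)^{1/2}\le\sqrt{2\theta}.$$

Define

$$\kappa=\sum_{i\ge1}p_ie_i^2,\qquad S=\{\kappa\le\eta^{-2}e_0^2\}.$$

By (4), $f$ is within $4\eta$ in $L^2(\mu)$ of a multiple of $e_0$ with coefficient in $[0,1]$. Since $\int\kappa\,d\mu\le1$, we get

$$(6)\qquad \nu(S^c)\le\eta^2,\qquad \int_{S^c}f^2d\mu\le34\eta^2 .$$

*Step 2: $\psi$ is sub-Gaussian on $S$.* Let $t=\beta+4\log(4/\eta^2)\le40b$. For $x,x'\in S$, Cauchy–Schwarz and (4) give

$$\sum_ie^{-tr_i}e_i(x)e_i(x')\ge\big(e^{-t\eta}-e^{-(t-\beta)/4}\eta^{-2}\big)e_0(x)e_0(x')\ge\tfrac12e_0(x)e_0(x').$$

Let $u=\langle v,\psi\rangle$. We use Davies' method [7]. The form of $H$ at the pair $(g,e^ug)$ is at least $-\frac14\|v\|^2\int e^ug^2d\mu$. Differentiating $\int e^u(e^{-tH}g)^2d\mu$ in $t$ then shows that

$$\|e^{u/2}e^{-tH}e^{-u/2}\|\le e^{t\|v\|^2/4}.$$

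With $m_\pm=\int_Se^{\pm u}d\nu$, the last two displays give

$$\tfrac12m_+m_-\le\big\langle e^ue_01_S,\ e^{-tH}(e^{-u}e_01_S)\big\rangle_{L^2(\mu)}\le e^{t\|v\|^2/4}\sqrt{m_+m_-}.$$

Thus $m_+m_-\le4e^{20b\|v\|^2}$.

Let $\nu_S=\nu(\cdot\,|S)$. By (5), (6) and $R\sqrt\theta=1$, we have $|\int u\,d\nu_S|\le2\|v\|$. Bounding $m_-$ from below by Jensen's inequality, we obtain

$$(7)\qquad \int e^{\langle v,\psi\rangle}d\nu_S\le16e^{2\|v\|+20b\|v\|^2}\le50e^{21b\|v\|^2}.$$

*Step 3: a cross term.* Let $B_k=\nabla\psi_k\cdot\nabla$. Define vectors $a_{ij}$ and $g_{ij}$ whose $k$th components are

$$\int e_i\psi_ke_j\,d\mu\qquad\text{and}\qquad\int e_iB_ke_j\,d\mu .$$

Test the equation for $e_j$ against $\psi_ke_i$, exchange $i$ and $j$, and subtract. This gives the first relation below, and Bessel's inequality gives the other two:

$$(8)\qquad g_{ij}-g_{ji}=(r_j-r_i)a_{ij},\qquad \sum_i\|g_{ij}\|^2\le r_j,\qquad\sum_i\|a_{ij}\|^2\le R^2.$$

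These relations make all the double series below absolutely convergent. Put

$$\mathcal E=\sum_ir_ip_i,\qquad \mathcal Q=\sum_{i,j}\min(p_i,p_j)\langle a_{ij},g_{ij}\rangle.$$

We claim that

$$(9)\qquad \beta|\mathcal Q|\le Cb^2\mathcal E+R^2\int_{S^c}\kappa\,d\mu+\tfrac12e^{-b}.$$

Write $\mathcal Q=\int_0^\infty\beta e^{-\beta r}Q(r)\,dr$, where $Q(r)$ is the sum of $\langle a_{ij},g_{ij}\rangle$ over $r_i,r_j\le r$. For $r<r_1$, (8) gives $|Q(r)|\le R\sqrt\eta$.

Now fix $r\ge r_1$. Let $n=n(r)\le2e^{\beta r}$ be the number of eigenvalues not exceeding $r$, and let $\mathbf e=(e_0,\dots,e_{n-1})^T$. Let $\hat B_k$ be the $n\times n$ matrix of the $k$th components of the $g_{ij}$. Since $\psi$ is 1-Lipschitz,

$$\sum_k\|\hat B_kv\|^2\le\int\|\nabla\langle v,\mathbf e\rangle\|^2d\mu\le r\|v\|^2.$$

Therefore $\Sigma=rI_n+\sum_k\hat B_k\hat B_k^T$ has trace at most $2rn$, and the matrices $D_k=\Sigma^{-1/2}\hat B_k$ satisfy both conditions of Lemma A.1. Put $N(x)=\|\sum_k\psi_k(x)D_k\|$, so that $N\le R$. Using $\int\mathbf e\mathbf e^Td\mu=I_n$,

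$$(10)\qquad |Q(r)|=\Big|\int\mathbf e^T\Sigma^{1/2}\Big(\sum_k\psi_kD_k\Big)\mathbf e\,d\mu\Big|\le brn+\frac1{2b}\int N^2\|\mathbf e\|^2d\mu .$$

On $S$ we have $\|\mathbf e\|^2\le e_0^2+e^{\beta r}\kappa\le e^{40br}e_0^2$, because $r\ge1/4$. By (7) and Lemma A.1,

$$\nu_S(N^2>Cb^2r+Cbu)\le2e^{-40br-u},\qquad u\ge0.$$

It follows that $\int_S(N^2-Cb^2r)_+\|\mathbf e\|^2d\mu\le2Cb$. On $S^c$ we use $N\le R$. Then (10) becomes

$$|Q(r)|\le Cbr\,n(r)+\frac{R^2}{2b}\int_{S^c}\|\mathbf e\|^2d\mu .$$

Finally,

$$\int_{r_1}^\infty\beta e^{-\beta r}r\,n(r)\,dr\le2\sum_{i\ge1}p_i(r_i+1/\beta)\le4\mathcal E,\qquad \int_{r_1}^\infty\beta e^{-\beta r}\|\mathbf e\|^2dr\le e_0^2+\kappa .$$

Since $2bR\sqrt\eta+R^2\nu(S^c)\le e^{-b}/2$, this proves (9).

*Step 4: a short observation.* Observe $\zeta=\delta\psi(X)+\sqrt\delta\,\varepsilon$, and let $\mu^+$ be the posterior. Put

$$W^+=W+\delta R^21_{S^c},\qquad \beta^+=\beta+C_0b^2\delta .$$

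The new operator is

$$H^+=H-\sum_k\zeta_kB_k+\delta\sum_k\psi_kB_k+\delta R^21_{S^c}.$$

The vector $\zeta$ has mean zero, and its covariance is $\delta$ times the identity up to $O(\delta^2)$. Also $\Pr(\|\zeta\|>1)=O(\delta^2)$. By Lemma A.2,

$$(11)\qquad E\big[\mathrm{tr}\,e^{-\beta^+H^+};\|\zeta\|\le1\big]\le\mathrm{tr}\,e^{-\beta H}+\delta\Big(\mathcal D-C_0b^2\mathcal E-\beta R^2\int_{S^c}\kappa\,d\mu\Big)+O(\delta^{3/2}),$$

where, with $p_{ij}=\int_0^1p_i^tp_j^{1-t}dt$,

$$\mathcal D=\sum_{i,j}\Big[\frac{\beta^2}2p_{ij}\langle g_{ij},g_{ji}\rangle-\beta p_i\langle a_{ij},g_{ji}\rangle\Big].$$

Let $i<j$. By (8) and the identity $\beta(r_j-r_i)p_{ij}=p_i-p_j$, the terms $(i,j)$ and $(j,i)$ add up to

$$\beta^2p_{ij}\|g_{ji}\|^2-\beta p_j\langle a_{ij},g_{ij}+g_{ji}\rangle .$$

Since $p_{ij}\le p_i$, the second relation in (8) gives $\mathcal D\le\beta^2\mathcal E-\beta\mathcal Q$. By (9), the coefficient of $\delta$ in (11) is at most $e^{-b}/2$, once $C_0$ is large enough.

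Next, $E\mu^+=\mu$. Using the old minimizer $f$ in (3), and then (6),

$$E\,\mathcal C(\mu^+,W^+)\le\mathcal C(\mu,W)+34\delta R^2\eta .$$

Altogether,

$$(12)\qquad E\min\{\theta,\Psi(\beta^+,\mu^+,W^+)\}\le\Psi(\beta,\mu,W)+\delta e^{-b}+O(\delta^{3/2}).$$

*Step 5: iteration.* Return to the $\mu$ and $\beta$ of the statement, and note that $\ell\le1$. Let $\zeta(s)=s\psi(X)+B(s)$, where $B$ is a Brownian motion and $\zeta(\ell^2)=\ell Y$. The posterior at time $s$ is

$$\mu_s\propto\exp\big(\langle\zeta(s),\psi\rangle-s\|\psi\|^2/2\big)\mu.$$

Define

$$z_s=\min\Big\{\theta,\ \inf_{0\le W\le sR^2}\Psi(\beta+C_0b^2s,\mu_s,W)\Big\}.$$

This is an upper semicontinuous function of $\zeta(s)$, and $z_0\le Z_\beta(\mu)$.

Fix $K$. While $\|\zeta(s)\|\le K$, all the operators in Step 4 have the form $L_\mu+v\cdot\nabla+w$ with $(v,w)$ in a fixed bounded set. By Lemma A.2 and Cauchy's estimates, the remainder in (12) is then uniform in $s$, $\zeta(s)$ and $W$. Taking the infimum over $W$, we get on this event

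$$E\big[z_{s+\delta}\,\big|\,\zeta(s'),\,s'\le s\big]\le z_s+\delta e^{-b}+O(\delta^{3/2}).$$

This also holds, trivially, when $z_s=\theta$.

Sum over a grid of mesh $\delta$, stopping when $\|\zeta\|$ first exceeds $K$. Let $\delta\to0$ and then $K\to\infty$. We obtain $Ez_{\ell^2}\le Z_\beta(\mu)+e^{-b}$. Take $z(Y)=z_{\ell^2}$, and apply (5) with a nearly optimal $W$. $\square$

We shall use the following fact several times. If two joint laws of a state and its data are within $\delta$ in total variation, then the two posteriors are on average within $2\delta$. To see this, compare both joint laws with the one that combines the first data law with the second posterior. Since $|\Delta(\mu)-\Delta(\nu)|\le9\,d_{TV}(\mu,\nu)$, it follows that

$$(13)\qquad\text{the two expected values of }\Delta(\text{posterior})\text{ differ by at most }19\delta .$$

**Lemma A.4.** *Let $b\ge40\log d$. Start with a hidden vector $x\sim\gamma$ of dimension at most $d$, and with $\beta=b$. Perform at most $2d$ steps, in a fixed order, of the following two kinds.*

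*(O) Observe $\ell\psi(x)+\varepsilon$, with $\psi$ as in Lemma A.3, and add $C_0b^2\ell^2$ to $\beta$.*

*(M) Replace $x$ by $A(x)+s\omega$, where $\mathrm{Lip}(A)\le1/2$, $0<s\le1$ and $\omega\sim\gamma$ is independent of the past, and set $\beta=3b/2$.*

*The numbers $\ell,s$ are nonrandom, while $\psi,A$ may depend on earlier observations. If $\beta$ never exceeds $2b$, then the law $\mu_*$ of the final $x$ given all the observations satisfies $E\Delta(\mu_*)\le e^{-b/5}$.*

*Proof.* Let $n$ be the number of steps, and let $\beta_j$ be the value of $\beta$ after step $j$. Fix the observations up to that step. Let $V_j(\mu)$ be the expected final value of $\Delta$ when the remaining steps start from $x\sim\mu$. By (13), $V_j$ is 19-Lipschitz in total variation. We show by backward induction that, for admissible $\mu$,

$$(14)\qquad V_j(\mu)\le Z_{\beta_j}(\mu)/\theta+40(n-j)\sqrt\theta .$$

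Since $V_j\le1$, only the case $Z_{\beta_j}(\mu)<\theta$ needs proof. For $j=n$, the spectral gap is then at least $1/4$, so $\Delta(\mu)=0$.

Suppose step $j$ is of kind (O). By Lemma A.3 and (14),

$$V_j(\mu^Y)\le\frac{z(Y)+e^{-b}}\theta+38\sqrt\theta+40(n-j)\sqrt\theta,$$

and this holds also when $z(Y)=\theta$. Taking expectations gives (14) for $j-1$.

Suppose step $j$ is of kind (M), and carries $\mu$ to $\mu'$. We compare spectra as in [17]. The map $u\mapsto u(A(x)+s\omega)$ is an isometry from $L^2(\mu')$ into $L^2(\mu\otimes\gamma)$. The image $\tilde u$ of $u$ satisfies

$$\int\big(\beta_{j-1}\|\nabla_x\tilde u\|^2+b\|\nabla_\omega\tilde u\|^2\big)d(\mu\otimes\gamma)\le\frac{3b}2\int\|\nabla u\|^2d\mu'.$$

By min-max, $\mu'$ is admissible and

$$1+Z_{3b/2}(\mu')\le\big(1+Z_{\beta_{j-1}}(\mu)\big)\big(1+Z_b(\gamma)\big).$$

Since $Z_b(\gamma)\le2de^{-b}\le\theta^{3/2}$, we again get (14) for $j-1$.

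Finally, $V_0(\gamma)\le(80d+1)\sqrt\theta\le e^{-b/5}$. $\square$

The next lemma is the warm-start argument of [14], adapted to our chain.

**Lemma A.5.** *Suppose that A1 holds, and that the data come from (1) with 1-Lipschitz maps $\bar h_t$ whose ranges have diameter at most $2d$. If $E\Delta_{80}(\pi_{t,\alpha})\le d^{-24}$ for all $t,\alpha$, then the scheme based on (2) has $E\,d_{TV}(\hat\pi,\pi_{T,1})\le Cd^{-2}$.*

*Proof.* Outside an event of probability $e^{-d}$, all grid values of the $B_t$ have norm at most $d$, and all grid increments have norm at most $d/\sqrt I$. We work outside this event. Each $U$ in (2) is then $3d^2$-Lipschitz. Up to an additive constant, successive $U$'s differ by at most $2d^2/\sqrt I+2d^2/I$. So each target has density at most 2 with respect to the next.

Fix a target $\mu=\pi_{t,\alpha}$ and a measurable $u$ with $|u|\le1$. Averaging over the proposal $x'$, put

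$$\bar u(x)=Eu(x'),\qquad v(x)=E\big(u(x')-u(x)\big)^2.$$

Then $(\bar u-u)^2\le v$. Differentiating the Gaussian proposal density gives $\|\nabla\bar u\|^2\le\min(v,1)/(2\tau)$. Hence

$$Var_\mu(u)\le C\tau^{-1}\Big(\int v\,d\mu+\Delta_{80}(\mu)\Big).$$

If $\|x\|,\|\xi\|\le d$, then $\|x'-x\|\le2d^{-3}$, and the proposal is accepted with probability at least $1/4$. Let $\epsilon_0=\mu(\|x\|>d)+\gamma(\|\xi\|>d)$. Since $E\mu=\gamma$, we have $E\epsilon_0\le e^{-d}$. The Dirichlet form $\mathcal M$ of the chain therefore satisfies

$$Var_\mu(u)\le C\tau^{-1}\big(\mathcal M(u)+\epsilon_0+\Delta_{80}(\mu)\big).$$

Start the chain from the preceding target, and let $1+u_m$ be its density with respect to $\mu$ after $m$ steps. Then $|u_m|\le1$. The chain is lazy and reversible, so $\mathcal M(u_m)\le Var_\mu(u_m)-Var_\mu(u_{m+1})$. Averaging over $m<M$,

$$Var_\mu(u_M)\le Cd^8\big(M^{-1}+\epsilon_0+\Delta_{80}(\mu)\big).$$

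The expected total variation error of this stage is thus at most $Cd^{-8}$. Markov kernels contract total variation, so the final error is at most the sum over the $TI\le d^6$ stages. $\square$

The last lemma is used for the lower bound. It turns bimodal variables into a new Gaussian variable by a strict contraction. The principle that averaging independent copies converts a mean-square gradient bound into a Lipschitz bound appears in [10].

Let $\phi$ and $\Phi$ be the standard normal density and cdf. Let $\mu_a$ have density $\phi(|u|-a)/(2\Phi(a))$, and let $F_a$ be the increasing map that carries $\mu_a$ to $N(0,1)$. For $a,u\in\mathbb R^m$, put

$$S_a(u)=m^{-1/2}\sum_iF_{a_i}(u_i).$$

**Lemma A.6.** *There are an absolute constant $\rho_0<1$ and a jointly measurable function $\tilde S_a(u)$, which is $\rho_0$-Lipschitz in $u$, with the following property. If $\min_ia_i\ge1$, then $\tilde S_a=S_a$ outside a set of $\bigotimes_i\mu_{a_i}$-measure $3e^{-cm}$.*

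*Proof.* The function $\mathcal I=\phi\circ\Phi^{-1}$ is strictly concave and vanishes at $0$. For a scalar $a\ge1$, put $\kappa=2\Phi(a)>3/2$ and $q=\Phi(-|F_a(u)|)$. Then $\Phi(a-|u|)=\kappa q$, and so

$$F_a'(u)=\frac{\mathcal I(\kappa q)}{\kappa\,\mathcal I(q)}\le\frac{\mathcal I(3q/2)}{(3/2)\,\mathcal I(q)}<1.$$

By compactness, there is an absolute $r<1$ such that $F_a'\le r$ wherever $|F_a|\le3$. Put $\rho_0=\sqrt{(1+r^2)/2}$.

Write $w_i=F_{a_i}(u_i)$. Call $u$ *typical* if $|\sum w_i|\le m/8$ and at least $3m/4$ of the $w_i$ lie in $[-2,2]$. The $w_i$ are independent $N(0,1)$, so this fails with probability at most $3e^{-cm}$.

Let $u,u'$ be typical, with all $a_i\ge1$. If $\|u-u'\|\ge\sqrt m/2$, then

$$|S_a(u)-S_a(u')|\le\sqrt m/4\le\rho_0\|u-u'\|.$$

Otherwise, fewer than $m/4$ indices have $|u_i-u_i'|>1$. At least $m/2$ indices then have $|w_i|,|w_i'|\le3$, and for these $|w_i-w_i'|\le r|u_i-u_i'|$. Cauchy–Schwarz again gives the bound $\rho_0\|u-u'\|$.

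Define $\tilde S_a(u)$ as the infimum of $S_a(u')+\rho_0\|u-u'\|$ over typical $u'$. It is measurable, because the infimum can be taken over a countable dense set of values of $w'$. $\square$

We can now prove the results of Section 3.

*Proof of Proposition 3.1.* Let $b=1/(C_0\lambda^2)$, which is at least $40\log d$ when $c$ is small. Compose each $h_t$ with the projection onto the ball of radius $R/2$. By Markov's inequality, this changes the joint law by at most $4d/R^2$. The new model consists of $T$ steps of kind (O) with $\ell=\lambda_t$, and $\beta\le b+C_0b^2\lambda^2=2b$ throughout. By Lemma A.4 and (13),

$$E\Delta(\pi)\le e^{-b/5}+76de^{-b/2}\le e^{-b/6}.\qquad\square$$

*Proof of Proposition 3.2.* Replacing $h_t$ by $\bar h_t$ changes the joint law by at most $e^{-d}$, and hence changes the expected error by at most $3e^{-d}$. Take $b=150\log d$, so that $C_0b\lambda^2\le1$ when $c$ is small. In the truncated model, $\pi_{t,\alpha}$ results from $t$ steps of kind (O), the last with $\ell=\sqrt\alpha\,\lambda_t$. Lemma A.4 gives

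$$E\Delta_{80}(\pi_{t,\alpha})\le E\Delta(\pi_{t,\alpha})\le d^{-30},$$

and Lemma A.5 applies. $\square$

*Proof of Proposition 3.3.* We first use weak observations to produce a standard Gaussian vector that depends on $X$ with a very small Lipschitz constant. That vector can then be observed strongly at little cost in gain.

Fix $\ell_*\in(0,1]$ such that $\rho=\rho_0(1+\ell_*^2)^{1/2}<1$. Let $m=\lceil\log^2d\rceil$, and let $J=O(\log\log d)$ be the least integer with $\rho^J\le\log^{-2}d$. Put $n_0=d$ and

$$\ell_j^2=\min\Big\{\ell_*^2,\ \frac{16\rho^{-j}}{(1-\rho)\log d}\Big\},\qquad n_{j+1}=\Big\lfloor\frac{n_je^{-4/\ell_j^2}}{2m}\Big\rfloor .$$

Since $\sum_{j<J}4/\ell_j^2\le\frac14\log d+O(J)$, we have $n_J\ge\sqrt d$ for large $d$.

*Rounds $1$ to $J$.* We describe an ideal experiment first. Let $\xi^0=X\in\mathbb R^d$. Suppose that $\xi^j\in\mathbb R^{n_j}$ is a function of $(X,\mathbf Y^j)$ and is standard Gaussian given $\mathbf Y^j$. Observe

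$$Y_{j+1,i}=\ell_j|\xi_i^j|+\varepsilon_{j+1,i},\qquad i\le n_j.$$

Given $\mathbf Y^{j+1}$, the variables $u_i=(1+\ell_j^2)^{1/2}\xi_i^j$ are independent with laws $\mu_{a_i}$, where $a_i=\ell_j(1+\ell_j^2)^{-1/2}Y_{j+1,i}$. Keep the $mn_{j+1}$ indices with the largest $a_i$, split them into groups of size $m$, and apply $S_a$ to each group. The resulting vector $\xi^{j+1}$ is standard Gaussian given $\mathbf Y^{j+1}$.

The actual model uses $\tilde S_a$ in place of $S_a$. For any fixed data, its $\xi^j$ is $\rho^j$-Lipschitz in $x$. These rounds therefore contribute $\sum_j\ell_j^2\rho^{2j}\le C/\log d$ to $\lambda^2$.

We have $a_i\ge1$ whenever $\varepsilon_{j+1,i}\ge2/\ell_j$, an event of probability at least $e^{-4/\ell_j^2}$. By Chernoff's bound, all kept indices have $a_i\ge1$, except with probability $e^{-c\sqrt d}$. Run the two experiments with the same $X$ and the same noise. By Lemma A.6, they agree except with probability at most $J(e^{-c\sqrt d}+3de^{-cm})=o(1)$.

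*Round $J+1$.* Observe $(\log d)|\xi_i^J|+\varepsilon_{J+1,i}$. This round has gain at most $1/\log d$. Let $k$ be the largest odd integer not exceeding $d^{1/24}$. Keep the $k^{11}$ coordinates of $\xi^J$ with the largest observations, and arrange them in an array $\chi$ with $k$ rows of length $k^{10}$.

With probability $1-o(1)$, all noise terms in this round are at most $\frac12\log d$ in absolute value, and at least $k^{11}$ coordinates have $|\xi_i^J|\ge2$. Every entry of $\chi$ then has absolute value at least 1. In the ideal experiment, the signs of the entries are independent and uniform given $\mathbf Y^{J+1}$.

Let $\mathrm{maj}(\chi)\in\{\pm1\}^k$ list the majority signs of the rows. For $s\in\{\pm1\}^k$, let $K_s$ be the set of arrays whose entries all have absolute value at least 1 and which satisfy

$$s_i\sum_l\mathrm{sgn}(\chi_{il})\ge k^3\quad\text{for every row }i.$$

A sum of $k^{10}$ random signs has absolute value below $k^3$ with probability $O(k^{-2})$. Hence $\chi\in K_{\mathrm{maj}(\chi)}$ with probability $1-o(1)$. Arrays in different sets $K_s$ differ in at least $k^3$ signs, so these sets are at distance at least $2k^{3/2}$ from each other.

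*Round $J+2$.* The family is indexed by the permutations $\varpi$ of $\{\pm1\}^k$, which enter only here. Put

$$h_{J+2}=k\sum_s\varpi(s)\big(1-2k^{-3/2}\,\mathrm{dist}(\chi,K_s)\big)_+ .$$

The summands have separated supports, so this map is 2-Lipschitz in $\chi$. Its gain is at most $2\rho^J$, and the total gain satisfies $\lambda^2\le C/\log d$. For the same reason, any query can be answered from a single value $\varpi(s)$, where $s$ is determined by the query.

Let $\varpi$ be uniformly random. Let $A$ be the data-dependent set of those $x$ for which, in the actual model,

$$\varpi\big(\mathrm{maj}(\chi(x))\big)=\mathrm{sgn}(Y_{J+2}).$$

By the above, $E\pi(A)=\Pr(X\in A)=1-o(1)$.

Complete the ideal data by $Y_{J+2}=k\varpi(\mathrm{maj}(\chi))+\varepsilon_{J+2}$. The ideal and actual data agree with probability $1-o(1)$. The ideal data are independent of $\varpi$, because $\mathrm{maj}(\chi)$ is uniform given $\mathbf Y^{J+1}$ and $\varpi$. To output a point of $A$ from these data, an algorithm must invert a uniform permutation at a point independent of it. With $N$ queries, it succeeds with probability at most $(N+1)2^{-k}$.

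For $N\le\exp(d^{1/25})$, it follows that $E\hat\pi(A)=o(1)$. The stated bound thus holds on average over $\varpi$, and hence for some $\varpi$. $\square$

*Proof of Proposition 3.4.* Put $\lambda=\sigma\,\mathrm{Lip}(G)$, which we may assume is at most $1/10$. Let $z_t=(X_t-Y_t)/\sigma=-\varepsilon_t$. Define $f_0=G(X_0)$ and, for $t\ge1$, the $\lambda$-Lipschitz maps $f_t(z)=G(Y_t+\sigma Pz)$. After a change of at most $e^{-d}$ in the joint law, the model reads

$$Y_{t+1}=f_t(z_t)-\sigma z_{t+1}+\xi_{t+1}.$$

Let $s=(1+\sigma^2)^{-1/2}$. The vectors $\omega_t=s(z_t+\sigma\xi_t)$ and $\varepsilon_t'=s(\xi_t-\sigma z_t)$ are independent and standard Gaussian, and

$$(15)\qquad sY_{t+1}=sf_t(z_t)+\varepsilon'_{t+1},\qquad z_{t+1}=\sigma s^2\big(f_t(z_t)-Y_{t+1}\big)+s\omega_{t+1}.$$

For fixed data, the map $(\omega_1,\dots,\omega_t)\mapsto(z_1,\dots,z_t)$ and its inverse are 2-Lipschitz. So (15) is a model of the form (1), with unknown $\omega=(\omega_1,\dots,\omega_T)$, data $sY_t$, and maps $\bar h_{t+1}=sf_t(z_t)$ as in Lemma A.5. We run the scheme on $\omega$ and return $X_t=Y_t+\sigma z_t$. It remains to bound $E\Delta_{80}(\mu)$ for $\mu=\pi_{t+1,\alpha}$.

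Use as coordinates the blocks $z_1,\dots,z_t$, together with a block numbered $t+1$ that consists of the remaining $\omega$'s. Let $k_j$ be the law under $\mu$ of block $j$ given the later blocks. The last block is standard Gaussian and independent of the others. For $j<t$, the Markov property gives

$$(16)\qquad k_j(dz)\propto\exp\big(-\|Y_{j+1}+\sigma z_{j+1}-f_j(z)\|^2/2\big)\Pr(z_j\in dz\,|\,\mathbf Y^j).$$

This is the law of $z_j$ given $\mathbf Y^j$ and the further observation $f_j(z_j)+\xi_{j+1}$.

By (15), each $k_j$ with $j\le t$ therefore results from alternating steps of kinds (M) and (O), with $\ell\le\lambda$. Take $b=150\log d$. For small $c$, we have $\beta\le3b/2+C_0b^2\lambda^2\le2b$ throughout. Writing $\delta_j=\int\Delta(k_j)\,d\mu$, Lemma A.4 gives $E\delta_j\le d^{-30}$. Also $\delta_{t+1}=0$.

We combine the blocks by the two-scale argument of [11]. Let $|u|\le1$ and $\mathrm{Lip}(u)\le1$. Let $u_j$ be the conditional mean of $u$ given blocks $j,\dots,t+1$, and let $v_j=\int Var_{k_j}(u_j)\,d\mu$. Then $Var_\mu(u)=\sum_jv_j$. By (16),

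$$\nabla_{j+1}u_{j+1}=E_\mu\big[\nabla_{j+1}u\,\big|\,\text{blocks }j+1,\dots,t+1\big]+\sigma\,Cov_{k_j}(u_j,f_j),$$

where the last term is absent for $j=0$ and $j=t$. In particular, $u_{j+1}$ is $3d$-Lipschitz in block $j+1$.

Apply the definition of $\Delta$ to the linear functionals of $f_j$. By Cauchy–Schwarz,

$$\|Cov_{k_j}(u_j,f_j)\|^2\le5\lambda^2Var_{k_j}(u_j)+4d^2\Delta(k_j).$$

Apply it also to $u_{j+1}$. With $v_0=\delta_0=0$, this gives

$$v_{j+1}\le10\int\|\nabla_{j+1}u\|^2d\mu+50\lambda^2v_j+40d^2\delta_j+9d^2\delta_{j+1}.$$

Since $50\lambda^2\le1/2$, summing over $j$ yields

$$Var_\mu(u)\le20\int\|\nabla u\|^2d\mu+100d^2\sum_j\delta_j .$$

In the coordinates $\omega$, it follows that

$$E\Delta_{80}(\mu)\le400d^2\sum_jE\delta_j\le d^{-24}.$$

Lemma A.5 completes the proof. $\square$
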